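# The low Mach number limit of the compressible primitive equations with large ill-prepared data: global existence and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Titi justified the incompressible limit of the three-dimensional compressible primitive equations, with ill-prepared $H^2$ data, on a short time interval. For the same data, of arbitrary size, we prove global existence at small Mach number and convergence uniformly for all time, provided the viscosities satisfy $\lambda<(16+12\sqrt2)\mu\approx32.97\mu$. For arbitrary viscosities, the conclusions hold as long as the limit flow is regular. The incompressible part converges at rate $\varepsilon$ over $\mathbb T^2$ and $\varepsilon\sqrt{\log(1/\varepsilon)}$ over $\mathbb R^2$. The filtered acoustic waves over $\mathbb T^2$ converge at rate $\varepsilon^{3/4}$. These rates are optimal on bounded sets of data.

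## 1. Introduction

Let $\Omega_h$ be $\mathbb R^2$ or $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Let $\Omega=\Omega_h\times\mathbb R/2\mathbb Z$, with coordinates $(x,z)$ and normalized vertical measure. The operators $\nabla,\operatorname{div},\Delta$ act in $x$, and $D=(\nabla,\partial_z)$, $\Lambda=(-\Delta)^{1/2}$. We write $\bar f$ for the vertical mean and $\tilde f=f-\bar f$.

Fix $\mu,\lambda>0$ and $\gamma>1$. The compressible primitive equations are
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho v)+\partial_z(\rho w)=0,\qquad \partial_z\rho=0,\\
\rho(\partial_tv+v\cdot\nabla v+wv_z)+\frac{\nabla\rho^\gamma}{\gamma\varepsilon^2}=\mathcal Av:=\mu\Delta v+\lambda\nabla\operatorname{div}v+v_{zz},
\end{gathered}\tag{1.1}
$$
with $v$ even and $w$ odd in $z$. This is the system of [1], up to a constant factor in $\varepsilon$. Write $\rho=1+\varepsilon a$. The data $a_0(x)$, $v_0(x,z)$ are *ill-prepared*: they are only assumed bounded in $H^2$.

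Define
$$
Qf=\nabla\Delta^{-1}\operatorname{div}\bar f,\quad P=I-Q,\quad W(f)=-\int_0^z\operatorname{div}\tilde f,\quad B(f,g)=f\cdot\nabla g+W(f)g_z .
$$
The limit system is the incompressible primitive equations
$$
\partial_tu+PB(u,u)=\mathcal Au,\qquad u=Pu,\qquad u(0)=Pv_0.\tag{1.2}
$$
The acoustic part is encoded by
$$
\zeta=a-m+id,\qquad d=\Lambda^{-1}\operatorname{div}\bar v,\qquad Qv=-\nabla\Lambda^{-1}d,
$$
where $m=\int a_0$ on $\mathbb T^2$ and $m=0$ on $\mathbb R^2$. We use the norms
$$
\|f\|_{E^k(T)}=\|f\|_{L^\infty(0,T;H^k)}+\|Df\|_{L^2(0,T;H^k)},
$$
$$
N(T)=\|v\|_{E^2(T)}+\|a\|_{L^\infty(0,T;H^2)}+\|\nabla a\|_{L^2(0,T;H^1)} .
$$

### Previous results

For ill-prepared $H^2$ data, Liu and Titi [1] proved uniform bounds on a short interval $[0,T]$ that depends on the size of the data. On this interval they obtained:

- convergence $Pv\to u$ in $C_tH^1_{loc}\cap L^2_tH^2_{loc}$, without a rate;
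- on $\mathbb R^2$, the bound $(a,Qv)=O(\varepsilon^{1/6})$ in $L^2(0,T;W^{1/2,6})$;
- on $\mathbb T^2$, convergence of the filtered acoustic waves in $L^\infty_tH^1$, without a rate.

Mu [3] treated ill-prepared data with gravity, also locally in time.

A global limit is known for well-prepared data. Liu and Titi [2] obtain the rate $\varepsilon$ on $\mathbb T^2$, for data within $O(\varepsilon)$ of an incompressible $H^3$ state, assuming $\mu/3<\lambda<4\mu$. They prove global regularity of (1.2) in that same range. The theorem of Cao and Titi [7] concerns $\lambda=0$.

At fixed Mach number, global solutions are known for small data [4], in two space dimensions [5], and in the weak sense [6]. For the compressible Navier–Stokes equations, existence up to the lifespan of the limit flow, with large ill-prepared data, is due to Danchin [8]. To our knowledge, there is no global result for strong solutions of (1.1) with large ill-prepared data.

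### New results

Put $\ell=1$ on $\mathbb T^2$ and $\ell=\sqrt{\log(1/\varepsilon)}$ on $\mathbb R^2$. All constants may depend on $\mu,\lambda,\gamma$.

**Theorem 1.** *Suppose $\lambda<(16+12\sqrt2)\mu$. For every $M$ there are $\varepsilon_0,C>0$ such that, if $0<\varepsilon\le\varepsilon_0$ and $\|a_0\|_{H^2}+\|v_0\|_{H^2}\le M$, the following hold with $T=\infty$.*

*(a) Systems (1.1) and (1.2) have unique strong solutions on $[0,T)$, and $N(T)\le C$.*

*(b) The incompressible part satisfies*
$$\|Pv-u\|_{E^1(T)}\le C\varepsilon\ell,\qquad \|Pv-u\|_{E^2(T)}\le C(\varepsilon\ell)^{1/2}.$$

*(c) On $\mathbb R^2$,*
$$\|(a,Qv)\|_{L^4(0,T;L^\infty)}\le C\varepsilon^{1/4},\qquad \|(a,Qv)\|_{L^6(0,T;W^{1/2,6})}\le C\varepsilon^{1/6}.$$

*(d) On $\mathbb T^2$, the averaged equation (7.2) has a unique solution $V\in E^2(T)$, and*
$$\|\zeta-e^{it\Lambda/\varepsilon}V\|_{E^0(T)}\le C\varepsilon^{3/4}.$$
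*By interpolation, this difference is $O(\varepsilon^{3/8})$ in $L^\infty(0,T;H^1)$.*

**Theorem 2.** *Let $\mu,\lambda>0$ be arbitrary and $0<T\le\infty$. Suppose that $\|a_0\|_{H^2}+\|v_0\|_{H^2}\le M$, and that $u$ exists on $[0,T)$ with $\|u\|_{E^2(T)}\le M$. Then (a)–(d) hold, with $\varepsilon_0$ and $C$ depending on $M$ but not on $T$.*

*The norm $\|u\|_{E^2(\infty)}$ is finite whenever $u$ is global. Conversely, if for fixed data $N(T)$ stays bounded along a sequence $\varepsilon\to0$, then $u\in E^2(T)$.*

**Theorem 3.** *The first bound in each of (b), (c), (d) is optimal. That is, for each of them, and in both geometries for (b), there are $M,c>0$ with the following property. For every small $\varepsilon$, some data satisfy the hypotheses of Theorem 2 with $T=\infty$ and make the left side at least $c$ times the stated rate.*

We do not decide whether (1.2) is globally regular when $\lambda\ge(16+12\sqrt2)\mu$. Theorem 2 shows that this is the only obstruction to removing the viscosity condition.

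### Method

We first show that the energy norm of the vertical shear $v_z$ controls the whole $H^2$ norm, however large the acoustic waves are. Since $v_z=(Pv)_z$, it then suffices to compare $Pv$ with $u$.

Several tools come from earlier work. The density dissipation is the cross-term estimate of Matsumura and Nishida [9]. Section 4 combines the fluctuation estimate of Cao and Titi [7] with the $L^s$-dissipativity criterion of Cialdea and Maz'ya [10]. Strichartz estimates were used for viscous incompressible limits in [11]. Averaging in time to get an $O(\varepsilon)$ error for the slow part appears in Cheng's work on the Euler equations [12]. Section 7 makes Schochet's filtering method [13] quantitative.

## 2. Preliminaries

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and $\|f\|_{[r,s]}=\|f\|_{L^r_zL^s_x}$. The orthogonal projections $P,Q$ commute with $D$ and $\mathcal A$. Set
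$$p=Pv,\qquad q=Qv,\qquad \nu=\mu+\lambda,\qquad\kappa=\gamma-2.$$

We use $H^2\subset L^\infty$, $H^1\subset L^4$, and $\|fg\|_{H^k}\lesssim\|f\|_{H^2}\|g\|_{H^k}$ for $0\le k\le2$. The one-dimensional Sobolev inequality and Ladyzhenskaya's inequality give
$$
\|f\|_{[\infty,s]}\lesssim\|f\|_{[2,s]}+\|f_z\|_{[2,s]},\qquad \|f\|_{[2,4]}^2\lesssim\|f\|(\|f\|+\|\nabla f\|).\tag{2.1}
$$
On $\mathbb R^2$ the last bound improves to $\|f\|\|\nabla f\|$. It follows that
$$\|W(f)\|_{H^k}+\|D^kW(f)\|_{[\infty,2]}\lesssim\|\nabla f\|_{H^k},$$
and, for $k=0,1$,
$$
\|B(g,h)\|_{H^k}+\|B(h,g)\|_{H^k}\lesssim\|g\|_{H^2}\|Dh\|_{H^k}+\|Dg\|_{H^2}\|h\|_{H^{k+1}}.\tag{2.2}
$$
If $g=Pg$, the three-dimensional field $(g,W(g))$ is divergence free.

**Local theory** [1, Theorems 2.1 and 2.2]. *For each $K$ there are $\varepsilon_1,T_1>0$ with the following property. If the data have $H^2$ norm at most $K$ and $\varepsilon<\varepsilon_1$, then (1.1) has a unique strong solution on $[0,T_1]$, with $N(T_1)<\infty$ and $a_t,v_t\in L^2(0,T_1;H^1)$. Also, (1.2) has a unique strong solution in $E^2(T_1)$.*

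The unknown in [1] is a constant multiple of $\varepsilon^{-1}\log(1+\varepsilon a)$, which equals $a+O(\varepsilon)$ in $H^2$. Strong solutions are continuous in $H^2$. For $a$, this follows from its transport equation, whose velocity lies in $L^2_tH^3$. The energy identities below are justified by mollification and Friedrichs' commutator lemma.

The continuity equation gives $w=W(v)-\varepsilon\rho^{-1}\int_0^z\tilde v\cdot\nabla a$. Hence (1.1) becomes
$$
\begin{aligned}
&\partial_ta+\varepsilon^{-1}\operatorname{div}\bar v+\operatorname{div}(a\bar v)=0,\\
&\partial_tv+B(v,v)+\varepsilon^{-1}\nabla a+\kappa a\nabla a=\mathcal Av+\varepsilon R,
\end{aligned}\tag{2.3}
$$
where, with $\varphi(s)=s^{-2}((1+s)^\kappa-1-\kappa s)$,
$$
R=-\frac a\rho\mathcal Av+\frac1\rho\Big(\int_0^z\tilde v\cdot\nabla a\Big)v_z-a^2\varphi(\varepsilon a)\nabla a .
$$
The acoustic variable satisfies
$$
\partial_t\zeta-\frac i\varepsilon\Lambda\zeta=F:=-\operatorname{div}(a\bar v)+i\nu\Delta d+i\Lambda^{-1}\operatorname{div}\big(\varepsilon\bar R-\overline{B(v,v)}-\kappa a\nabla a\big).\tag{2.4}
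$$

Our bootstrap hypothesis is the following.

**(H)** The solution exists on $[0,\tau]$, with $\tau<\infty$ and $N(\tau)\le K$, and $\varepsilon$ is sufficiently small in terms of $K$. In particular, $\rho$ and $1+\kappa\varepsilon a$ lie in $[1/2,2]$.

Time norms are taken over $(0,\tau)$. Constants $C_K$ may depend on $K$, whereas $C$, $c$ and implicit constants do not. None depends on $\varepsilon$ or $\tau$. Put
$$
y_1=\|\nabla a\|+\|Dv\|,\qquad y_2=\|\nabla a\|_{H^1}+\|Dv\|_{H^1},\qquad Y=\|\nabla a\|_{H^1}+\|Dv\|_{H^2}.
$$
Under (H), $\|Y\|_{L^2(0,\tau)}\le K$.

**Lemma 2.1.** *Under (H),*
$$
\|R\|_{H^1}+\|F\|_{H^1}+\|p_t\|_{H^1}\le C_KY,\qquad |\langle PR,f\rangle|\le C_K\big(Y\|Df\|+Y^2\|f\|\big).
$$
*The $L^1$ norms of $R$, $B(v,v)$, $a\nabla a$ and $\operatorname{div}(a\bar v)$ are also at most $C_KY$.*

*Proof.* The $H^1$ bounds follow from the product estimate, (2.2), and $p_t=P(\mathcal Av-B(v,v)+\varepsilon R)$. For the $L^1$ bounds, each term is a product of two factors with $L^2$ norms at most $C_K$ and $CY$.

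For the pairing, we may assume $f=Pf$. Integrating the first term of $R$ by parts gives at most
$$C_K\big(\|a\|_{L^\infty}\|Dv\|\|Df\|+\|\nabla a\|\|Dv\|_{L^\infty}\|f\|\big).$$
The second term has $L^2$ norm at most $C_K\|\nabla a\|\|v_z\|_{L^\infty}\le C_KY^2$. The third is the gradient of a function of $x$, so $P$ annihilates it. ∎

## 3. The vertical shear controls the solution

Let $f^\flat=\mathbf 1_{\{\varepsilon\Lambda\le1\}}f$.

**Lemma 3.1.** *Under (H), for $k=1,2$ and $t\le\tau$,*
$$
\int_0^t\|\nabla^ka\|^2\le C\int_0^t\|D^kv\|^2+C_K\varepsilon,\qquad \|\Lambda^3a^\flat\|_{L^2L^2}\le C_K .
$$

*Proof.* Write $F=F_1+iF_2$. For a real function $\Theta$ of $\Lambda$, equation (2.4) gives
$$
\varepsilon\frac d{dt}\langle\Theta d,\Lambda\Theta a\rangle=\|\Lambda\Theta a\|^2-\|\Lambda\Theta d\|^2+\varepsilon\langle\Theta F_2,\Lambda\Theta a\rangle+\varepsilon\langle\Lambda\Theta d,\Theta F_1\rangle .
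$$
Therefore
$$
\int_0^t\|\Lambda\Theta a\|^2\lesssim\int_0^t\big(\|\Lambda\Theta d\|^2+\varepsilon^2\|\Theta F\|^2\big)+\varepsilon\sup_{[0,t]}\|\Theta d\|\|\Lambda\Theta a\| .
$$
The choices $\Theta=1$ and $\Theta=\Lambda$ give the first claim. For the second, take $\Theta=\Lambda^2\mathbf 1_{\{\varepsilon\Lambda\le1\}}$, and use $\varepsilon\|\Theta F\|\lesssim\|F\|_{H^1}$ and $\varepsilon\|\Lambda\Theta a\|\lesssim K$. ∎

**Proposition 3.2.** *For all $M,S$ there is $K_0(M,S)$ with the following property. If (H) holds, the data have $H^2$ norm at most $M$, and $\|v_z\|_{E^0(\tau)}\le S$, then $N(\tau)\le K_0$.*

*Likewise, a solution of (1.2) with $\|u(0)\|_{H^2}\le M$ and $\|u_z\|_{E^0(\tau)}\le S$ satisfies $\|u\|_{E^2(\tau)}\le K_0$.*

*Proof.* We take $\varepsilon$ so small that every error $C_K\varepsilon$ below is at most $1$. The energy identity is
$$
\frac d{dt}\int\Big(\frac{\rho|v|^2}2+\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)\varepsilon^2}\Big)=\langle\mathcal Av,v\rangle\le-c\|Dv\|^2 .
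$$
Together with Lemma 3.1 it yields
$$
\sup_t\|(a,v)\|^2+\int_0^\tau y_1^2\le C(M^2+1).\tag{3.1}
$$

*Differentiated energies.* Put $\sigma=1+\kappa\varepsilon a$ and $\beta=\sigma/\rho$. Write the first equation of (2.3) as $a_t+\bar v\cdot\nabla a+\varepsilon^{-1}\rho\operatorname{div}\bar v=0$. The pressure term in the second is $\varepsilon^{-1}\sigma\nabla a$. Apply $\partial^\alpha$ with $|\alpha|=k\in\{1,2\}$, and test the two equations with $\beta\partial^\alpha a$ and $\partial^\alpha v$.

The singular terms combine to
$$
\varepsilon^{-1}\int\sigma\operatorname{div}(\partial^\alpha a\,\partial^\alpha\bar v)=-\kappa\int\partial^\alpha a\,\nabla a\cdot\partial^\alpha\bar v .
$$
Since $\beta$ is a function of $\rho$, we have $|\beta_t+\operatorname{div}(\beta\bar v)|\lesssim|\nabla\bar v|$. Also $\operatorname{div}v+\partial_zW=\operatorname{div}\bar v$, where $W=W(v)$. The commutators are
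$$
[\partial^\alpha,\bar v\cdot\nabla]a,\quad[\partial^\alpha,a]\operatorname{div}\bar v,\quad\kappa[\partial^\alpha,a]\nabla a,\quad[\partial^\alpha,v\cdot\nabla]v,\quad[\partial^\alpha,W]v_z .
$$
Finally, $|\langle\partial^\alpha R,\partial^\alpha v\rangle|\lesssim\|R\|_{H^1}Y$. Hence $\mathcal E_k=\sum_{|\alpha|=k}\int(\beta|\partial^\alpha a|^2+|\partial^\alpha v|^2)$ satisfies
$$
\mathcal E_k'+c\|D^{k+1}v\|^2\le C(I_k+J_k)+C_K\varepsilon Y^2,\tag{3.2}
$$
where
$$
I_k=\int(|Dv|+|\nabla\bar v|)(|D^kv|^2+|\nabla^ka|^2)+\int|\nabla a||\nabla^ka||\nabla^k\bar v|,
$$
$$
J_k=\int\big(|D^kW||v_z|+|DW||D^{k-1}v_z|\big)|D^kv| .
$$

*First derivatives.* Let $g=y_1+\|Dv_z\|$. By (3.1), $\int g^2\le C(M,S)$. Use Hölder's inequality with the norms $[\infty,2]$, $[2,4]$, $[2,4]$, placing a velocity gradient or $DW$ in the first. By (2.1),
$$
I_1\lesssim gy_1y_2,\qquad J_1\lesssim y_2(\|v_z\|g)^{1/2}(y_1y_2)^{1/2}.\tag{3.3}
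$$
Thus $I_1+J_1\le\delta y_2^2+C_\delta(1+S^2)g^2y_1^2$ for every $\delta>0$.

By Lemma 3.1 and (3.1),
$$\int_0^ty_2^2\le C\int_0^t\|D^2v\|^2+C(M).$$
Integrate (3.2) and absorb the $\delta$ term. Gronwall's inequality gives
$$
\sup_ty_1^2+\int_0^\tau y_2^2\le C(M,S).\tag{3.4}
$$

*Second derivatives.* We have
$$I_2\lesssim\|Dv\|_{L^\infty}y_2^2+\|\nabla a\|_{L^4}\,y_2\,\|\nabla^2\bar v\|_{L^4}\lesssim Yy_2^2.$$
Placing the derivatives of $W$ in $[\infty,2]$ gives
$$J_2\lesssim Y(y_1y_2)^{1/2}(y_2Y)^{1/2}+y_2^2Y.$$
Hence $I_2+J_2\le\delta Y^2+C_\delta(1+y_1^2)y_2^4$.

Now $Y^2\lesssim y_2^2+\|D^3v\|^2$ and $y_2^2\lesssim y_1^2+\mathcal E_2$. Apply Gronwall's inequality to (3.2) with coefficient $C(1+y_1^2)y_2^2$, whose integral is bounded by (3.4). This gives $N(\tau)\le K_0(M,S)$.

For (1.2), the same computation applies with $a=0$ and $R=0$. ∎

## 4. The limit system

**Proposition 4.1.** *If $\lambda<(16+12\sqrt2)\mu$ and $\|u(0)\|_{H^2}\le M$, then $u$ is global and $\|u\|_{E^2(\infty)}\le C(M)$.*

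*Proof.* The hypothesis says that $\theta:=\lambda/(2\mu+\lambda)<2\sqrt2/3$. We can therefore fix $s>3$ with $\theta s<2\sqrt{s-1}$.

*Step 1: coercivity.* For vector fields $f\in H^2(\Omega_h)$,
$$
-\int(\mu\Delta f+\lambda\nabla\operatorname{div}f)\cdot|f|^{s-2}f\ge c\int|f|^{s-2}|\nabla f|^2.\tag{4.1}
$$
This is the criterion of [10]; we include a proof. At a point where $f\ne0$, rotate the axes so that $f=|f|e_1$, and put $f_{ij}=\partial_jf_i$. After integration by parts, the integrand on the left is $|f|^{s-2}$ times
$$
\nu\big((s-1)f_{11}^2+f_{22}^2\big)+\lambda sf_{11}f_{22}+\mu\big((s-1)f_{12}^2+f_{21}^2\big).
$$
The form $s|f|^{s-2}df_1\wedge df_2$ is the differential of $|f|^{s-2}(f_1df_2-f_2df_1)$. Hence $\int|f|^{s-2}\det\nabla f=0$, and we may subtract $\mu\theta s\det\nabla f$ from the last display. The result is
$$
\nu\big((s-1)f_{11}^2+\theta sf_{11}f_{22}+f_{22}^2\big)+\mu\big((s-1)f_{12}^2+\theta sf_{12}f_{21}+f_{21}^2\big).
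$$
This is positive definite by the choice of $s$, which proves (4.1).

*Step 2: the fluctuation.* The energy identity gives $\|u\|_{E^0}\le CM$. The fluctuation solves
$$
\partial_t\tilde u+B(u,\tilde u)+\tilde u\cdot\nabla\bar u-\operatorname{div}\overline{\tilde u\otimes\tilde u}=\mathcal A\tilde u .
$$
Let $\phi=|\tilde u|^{s/2}$ and $J=\int|\tilde u|^{s-2}|D\tilde u|^2$. Then $\|D\phi\|^2\lesssim J$. Each component $\tilde u_i$ vanishes somewhere on each vertical line. Poincaré's inequality for $|\tilde u_i|^{s/2}$ therefore gives $\|\phi\|^2\lesssim J$.

Test the equation with $|\tilde u|^{s-2}\tilde u$. By (4.1), Hölder's inequality in $z$, Minkowski's inequality and (2.1),
$$
\frac d{dt}\|\phi\|^2+cJ\lesssim\int_{\Omega_h}\|\nabla u\|_{L^2_z}\|\phi\|_{L^2_z}^2\le\|\nabla u\|\|\phi\|_{[2,4]}^2\lesssim\|\nabla u\|\|\phi\|J^{1/2}.
$$
Young's and Gronwall's inequalities yield $\sup_t\|\tilde u\|_{L^s}\le C(M)$.

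*Step 3: the shear.* The field $\psi=u_z$ solves
$$\psi_t+B(u,\psi)+\psi\cdot\nabla u-(\operatorname{div}\tilde u)\psi=\mathcal A\psi.$$
It has zero vertical mean, so $\|\psi\|_{H^1}\lesssim\|D\psi\|$. Test with $\psi$, and integrate by parts in the terms containing $\nabla\tilde u$:
$$
\begin{aligned}
\frac d{dt}\|\psi\|^2+c\|D\psi\|^2&\lesssim\int|\nabla\bar u||\psi|^2+\int|\tilde u||\psi||\nabla\psi|\\
&\lesssim\|\nabla u\|\|\psi\|\|D\psi\|+\|\tilde u\|_{L^s}\|\psi\|^{1-3/s}\|D\psi\|^{1+3/s}.
\end{aligned}
$$
Since $s>3$, Young's inequality reduces the right side to $C\|\nabla u\|^2\|\psi\|^2+C(M)\|\psi\|^2$. The time integral of the last term is bounded by the energy estimate. Gronwall's inequality gives $\|u_z\|_{E^0}\le C(M)$. Proposition 3.2 and the local theory finish the proof. ∎

**Lemma 4.2.** *For any $\mu,\lambda>0$, a global strong solution of (1.2) lies in $E^2(\infty)$.*

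*Proof.* With $y=\|Du\|$, estimates (3.2) and (3.3) give
$$(y^2)'+c\|D^2u\|^2\le Cy\,(y^2+\|D^2u\|^2).$$
Since $y\in L^2(0,\infty)$, there is $t_0$ with $y(t_0)^2+c\int_{t_0}^\infty y^2<(c/2C)^2$. By continuity, $y<c/2C$ for all $t\ge t_0$, and then $D^2u\in L^2L^2$. Thus $u_z\in E^0(\infty)$, and Proposition 3.2 applies. ∎

## 5. Dispersion on the plane

Let $\Omega_h=\mathbb R^2$, and let $f_j=\Delta_jf$, $j\in\mathbb Z$, be the smooth dyadic pieces of $f$. For $(r,s)=(4,\infty)$ and $(6,6)$, the frequency-localized Strichartz estimate [14] reads, after rescaling,
$$
\|e^{it\Lambda/\varepsilon}f_j\|_{L^r(\mathbb R;L^s)}\lesssim(\varepsilon2^{3j})^{1/r}\|f_j\| .
$$

**Lemma 5.1.** *Under (H), the bounds (c) hold on $(0,\tau)$ with constant $C_K$. Moreover,*
$$
\|(a_j,q_j)\|_{L^4L^\infty}\le C_K\varepsilon^{1/4}2^{3j/4},\qquad\|q_j\|_{L^4L^4}\le C_K(\varepsilon2^j)^{1/8}.\tag{5.1}
$$

*Proof.* Set
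$$b_j=\|\zeta_j\|_{L^\infty L^2}+2^j\|\zeta_j\|_{L^2L^2}+2^{-j}\|F_j\|_{L^2L^2}.$$
Lemma 2.1 gives $\|F_j\|\le C_K2^{-|j|}Y$. For $j\le0$, this uses the $L^1$ bounds, Bernstein's inequality, and $\|\Delta d_j\|\lesssim2^jY$. Hence
$$
\sup_jb_j^2+\sum_{j\ge0}4^jb_j^2\le C_K.\tag{5.2}
$$

Divide $(0,\tau)$ into intervals $I$ of length $4^{-j}$, with at most one shorter interval. Put
$$b_I=\inf_I\|\zeta_j\|+2^{-j}\|F_j\|_{L^2(I;L^2)}.$$
On a full interval, $\inf_I\|\zeta_j\|\le2^j\|\zeta_j\|_{L^2(I;L^2)}$. Therefore $\sum_Ib_I^2\lesssim b_j^2$.

Duhamel's formula can be based at any point of $I$, so
$$
\|\zeta_j\|_{L^r(I;L^s)}\lesssim(\varepsilon2^{3j})^{1/r}b_I,\qquad\|\zeta_j\|_{L^4(I;L^2)}\le2^{-j/2}b_I .
$$
Summing over $I$ gives the same bounds on $(0,\tau)$, with $b_j$ in place of $b_I$. They pass to $a_j$ and $q_j$, because Riesz transforms are bounded on dyadic pieces in every $L^s$. This proves the first bound in (5.1). Interpolating between $L^4L^\infty$ and $L^4L^2$ proves the second.

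Finally, (c) follows from (5.2). For $L^4L^\infty$ we sum over $j$. For $L^6W^{1/2,6}$ we use Minkowski's inequality and
$$\|f\|_{W^{1/2,6}}\lesssim\sum_{j<0}\|f_j\|_{L^6}+\Big(\sum_{j\ge0}2^j\|f_j\|_{L^6}^2\Big)^{1/2}.\qquad∎$$

## 6. The incompressible part

**Proposition 6.1.** *Assume (H) and $\|u\|_{E^2(\tau)}\le K$. Then $e=p-u$ satisfies*
$$\|e\|_{E^1}\le C_K\varepsilon\ell,\qquad\|e\|_{E^2}\le C_K(\varepsilon\ell)^{1/2}.$$

*Proof.* For a field $r$ independent of $z$, put $\Gamma(r,p)=P(r\cdot\nabla p+p\cdot\nabla r)$. Since $B(q,q)=\frac12\nabla|q|^2$,
$$
e_t-\mathcal Ae+PB(p,e)+PB(e,u)=-\Gamma(q,p)+\varepsilon PR,\qquad e(0)=0.\tag{6.1}
$$

*Step 1: the acoustic displacement.* On $\mathbb R^2$, let $\Pi=\sum_{2^j\le\varepsilon^7}\Delta_j$ and $Z=L^4L^4$. On $\mathbb T^2$, let $\Pi$ be the spatial mean and $Z=L^2L^\infty$. In both cases, for $r$ independent of $z$,
$$
\big\||r||f|\big\|_{L^2L^2}\lesssim\|r\|_Z\|f\|_{E^0}.\tag{6.2}
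$$
On $\mathbb R^2$ this follows from $\|f\|_{[2,4]}^2\lesssim\|f\|\|\nabla f\|$.

Applying $\varepsilon\nabla\Delta^{-1}(1-\Pi)$ to the continuity equation gives
$$
q=\varepsilon\eta_t+r,\qquad\eta=-\nabla\Delta^{-1}(1-\Pi)a,\qquad r=\Pi q-\varepsilon(1-\Pi)Q(a\bar v).\tag{6.3}
$$
Cauchy–Schwarz in frequency gives $\|\eta\|_{L^\infty}\lesssim\ell\|a\|_{H^1}$, because $\int_{\varepsilon^7<|\xi|<1}|\xi|^{-2}d\xi\lesssim\log(1/\varepsilon)$. Also, $\nabla\eta$ is a multiplier of order zero applied to $a-m$. Hence
$$
\|\eta\|_{W^{1,\infty}}\le C_K\ell,\qquad\|\nabla\eta\|_{H^2}\le C_K,\qquad\|\nabla^2\eta\|_{H^1}\lesssim Y,\qquad\|\nabla\eta\|_Z\le C_K.\tag{6.4}
$$

We also have
$$
\|r\|_Z\le C_K\varepsilon,\qquad\|\Gamma(r,p)\|\le C_K\varepsilon Y.\tag{6.5}
$$
To see this, first consider $Q(a\bar v)$. It is bounded in $L^\infty H^2$, and $\|\nabla Q(a\bar v)\|_{H^1}\le C_KY$. It is bounded in $Z$, by Poincaré's inequality on $\mathbb T^2$ and by $\|a\|_{L^4L^4}\lesssim K$ on $\mathbb R^2$.

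The term $\Pi q$ vanishes on $\mathbb T^2$. On $\mathbb R^2$, (5.1) gives
$$\|\Pi q\|_{L^4L^4}\le C_K\sum_{2^j\le\varepsilon^7}(\varepsilon2^j)^{1/8}\le C_K\varepsilon.$$
Bernstein's inequality gives $\|\Pi q\|_{L^\infty}\lesssim\varepsilon K$ and $\|\nabla\Pi q\|_{L^\infty}\lesssim\varepsilon Y$. This proves (6.5).

*Step 2: the corrector.* Let $h=\Gamma(\eta,p)$. By (6.4) and the product estimate, $\|h\|_{H^1}\le C_K\ell$ and $\|Dh\|_{H^1}\le C_K\ell Y$. Thus $\|h\|_{E^1}\le C_K\ell$.

The function $f=e+\varepsilon h$ satisfies $f=Pf$, $f(0)=\varepsilon h(0)$ and
$$
f_t-\mathcal Af+PB(p,f)+PB(f,u)=G,\tag{6.6}
$$
$$
G=\varepsilon PR-\Gamma(r,p)+\varepsilon\Gamma(\eta,p_t)-\varepsilon\mathcal Ah+\varepsilon PB(p,h)+\varepsilon PB(h,u).
$$
We claim that, for $t\le\tau$,
$$
\|G\|_{L^2L^2}\le C_K\varepsilon\ell,\qquad\int_0^t|\langle G,f\rangle|\le C_K\varepsilon\ell\,\|f\|_{E^0(t)}.\tag{6.7}
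$$
The first bound follows from Lemma 2.1, (6.4), (6.5) and (2.2).

For the second, Lemma 2.1 handles $PR$, and $|\langle\mathcal Ah,f\rangle|\lesssim\|Dh\|\|Df\|$. Integration by parts gives
$$
|\langle\Gamma(r,p),f\rangle|\lesssim\int|r|\big(|f||\nabla p|+|p||\nabla f|\big),
$$
$$
|\langle\Gamma(\eta,p_t),f\rangle|\lesssim\int|p_t|\big(|\eta||\nabla f|+|\nabla\eta||f|\big).
$$
These are controlled by (6.2), (6.4) and (6.5).

The remaining two terms have the form $B(g_1,g_2)$ with $g_1=Pg_1$. Such a term is the three-dimensional divergence of $(g_1,W(g_1))\otimes g_2$. On $\mathbb T^2$ it has mean zero, so
$$|\langle B(g_1,g_2),f\rangle|\lesssim\|B(g_1,g_2)\|\|Df\|.$$
On $\mathbb R^2$, (2.1) gives
$$\|(g_1,W(g_1))\otimes g_2\|_{L^2L^2}\le\|(g_1,W(g_1))\|_{L^4_t[2,4]}\|g_2\|_{L^4_t[\infty,4]}\lesssim\|g_1\|_{E^1}\|g_2\|_{E^1}.$$
This proves (6.7).

*Step 3: energy estimates.* We have $\langle B(p,f),f\rangle=0$ and
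$$|\langle B(f,u),f\rangle|\lesssim\|Du\|_{H^2}\|f\|\|Df\|.$$
Indeed, on $\mathbb R^2$ the left side is at most $\|\nabla u\|_{[\infty,2]}\|f\|_{[2,4]}^2+\|u_z\|_{L^\infty}\|W(f)\|\|f\|$. On $\mathbb T^2$, we use $\|B(f,u)\|\lesssim\|Du\|_{L^\infty}\|f\|_{H^1}$ and replace the last $f$ by $f-\int f$, whose norm is $\lesssim\min(\|f\|,\|Df\|)$.

Test (6.6) with $f$. Then $X(t)=\|f\|_{E^0(t)}$ obeys
$$X(t)^2\le C_K(\varepsilon\ell)^2+C_K\varepsilon\ell X(t)+C\int_0^t\|Du\|_{H^2}^2X^2.$$
Gronwall's inequality gives $\|f\|_{E^0}\le C_K\varepsilon\ell$.

Next let $g=Y+\|Du\|_{H^2}$, so that $\|g\|_{L^2}\le2K$. By (6.6) and (2.2),
$$
\frac d{dt}\|Df\|^2+c\|D^2f\|^2\le C\|G\|^2+C_K\|Df\|^2+Cg^2\|f\|_{H^1}^2 .
$$
The first two terms on the right have time integral at most $C_K(\varepsilon\ell)^2$. Hence $\|f\|_{E^1}\le C_K\varepsilon\ell$, and the same bound holds for $e=f-\varepsilon h$.

Finally, $\|\Gamma(q,p)\|_{H^2}\le C_KY$. So (6.1) and (2.2) give
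$$
\frac d{dt}\|D^2e\|^2+c\|D^3e\|^2\le Cg^2\|e\|_{H^2}^2+C_K\big(\|De\|_{H^1}^2+\varepsilon^2Y^2+Y\|D^2e\|\big).
$$
By the $E^1$ bound, the last bracket has time integral at most $C_K\varepsilon\ell$. Gronwall's inequality completes the proof. ∎

### Proof of Theorems 1 and 2, except for (d)

Assume the hypotheses of Theorem 2. Take $K_0=K_0(M,M+1)$, enlarged so that $K_0\ge M$, and set $K=2K_0$.

Suppose (H) holds for some $\tau<T$. Since $v_z=u_z+e_z$, Proposition 6.1 gives
$$\|v_z\|_{E^0(\tau)}\le M+C_K\varepsilon\ell\le M+1$$
for $\varepsilon\le\varepsilon_0(M)$. Proposition 3.2 then improves $N(\tau)\le K$ to $N(\tau)\le K/2$. By continuity of $N$ and the local theory, the solution exists on $[0,T)$ and $N(T)\le K_0$. This proves (a). Proposition 6.1 and Lemma 5.1 give (b) and (c).

The assertion about global $u$ is Lemma 4.2. For the converse, let $T^*$ be the lifespan of $u$. For each $\tau<\min(T,T^*)$, part (b) gives $\|u\|_{E^2(\tau)}\le\liminf N(T)$. The local theory then forces $T^*\ge T$, and so $u\in E^2(T)$.

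Theorem 1 follows from Theorem 2 and Proposition 4.1. ∎

## 7. Acoustic waves on the torus: proof of (d)

In this section $\Omega_h=\mathbb T^2$, time norms are over $(0,T)$, and constants may depend on $M$. A star denotes complex conjugation.

The mean $u_\circ=\int u$ is constant in time. Put $u'=\bar u-u_\circ$ and $b=\operatorname{Re}\zeta$, and recall that $q=-\nabla\Lambda^{-1}\operatorname{Im}\zeta$.

In (2.4), drop $\varepsilon\bar R$ and replace $v$ by $u+q$. By Lemma 2.1, (2.2) and (b), the error is $O(\varepsilon)$ in $L^2L^2$. Expanding gives
$$
\partial_t\zeta-\frac i\varepsilon\Lambda\zeta=\mathcal L\zeta+\mathcal L'\zeta^*+\Sigma+\mathcal M(\zeta,u')+\mathcal Q(\zeta,\zeta)+O_{L^2L^2}(\varepsilon),\tag{7.1}
$$
where
$$
\begin{aligned}
\mathcal L&=\tfrac\nu2\Delta+\tfrac i2(\kappa+1)m\Lambda-u_\circ\cdot\nabla,\\
\mathcal L'&=-\tfrac\nu2\Delta+\tfrac i2(\kappa-1)m\Lambda,\\
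\Sigma&=-i\Lambda^{-1}\operatorname{div}\operatorname{div}\overline{u\otimes u},\\
\mathcal M(\zeta,u')&=-u'\cdot\nabla b-i\Lambda^{-1}\operatorname{div}(u'\cdot\nabla q+q\cdot\nabla u'),\\
\mathcal Q(\zeta,\zeta)&=-\operatorname{div}(bq)+\tfrac i2\Lambda(|q|^2+\kappa b^2).
\end{aligned}
$$
We regard $\mathcal Q$ as a symmetric real-bilinear map.

Set $U=e^{-it\Lambda/\varepsilon}\zeta$. All frequencies below lie in $2\pi\mathbb Z^2\setminus\{0\}$. Write $\hat U_k^+=\hat U_k$ and $\hat U^-_k=(\hat U_{-k})^*$. In the equation for $\hat U_j$, the term $\mathcal L$ is unchanged, and the other terms acquire factors $e^{i\omega t/\varepsilon}$:

- For $\mathcal L'$ we have $\omega=-2|j|$, and for $\Sigma$ we have $\omega=-|j|$.
- $\mathcal M$ is a sum over $k+l=j$ of products $\hat U_k^\pm\hat u'_l$, with coefficients $O(|k|+|l|)$ and $\omega=\pm|k|-|j|$.
- $\mathcal Q$ is a sum over $k+l=j$ of products $\hat U^\pm_k\hat U_l^{\pm'}$, with coefficients $O(|j|)$ and $\omega=\pm|k|\pm'|l|-|j|$.

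Let $\mathcal M_0$ and $\mathcal Q_0$ consist of the terms with $\omega=0$. The averaged equation, which is the complex form of the oscillation equation in [1], is
$$
\partial_tV=\mathcal LV+\mathcal M_0(V,u')+\mathcal Q_0(V,V),\qquad V(0)=\zeta(0).\tag{7.2}
$$

By (a), Lemmas 2.1 and 3.1, and equation (1.2),
$$
\|(U,u')\|_{L^\infty H^2\cap L^2H^2}+\|(U^\flat,u')\|_{L^2H^3}+\|\partial_t(U,u)\|_{L^2H^1}\le C.\tag{7.3}
$$

Any bilinear Fourier multiplier $\mathcal B$ with symbol $O(|k|+|l|)$ satisfies
$$
\begin{gathered}
\|\mathcal B(f,g)\|\lesssim\|f\|_{H^1}\|g\|_{H^2},\qquad\|\mathcal B(f,g)\|_{H^{-1}}\lesssim\|f\|\|g\|_{H^3},\\
\|\mathcal B(f,g)\|_{H^2}\lesssim\|f\|_{H^2}\|g\|_{H^3}+\|f\|_{H^3}\|g\|_{H^2}.
\end{gathered}\tag{7.4}
$$
If the symbol is $O(|j|)$, then $\|g\|_{H^2}$ suffices in the $H^{-1}$ bound. To check these estimates, replace the Fourier coefficients by their moduli, and use $\|\hat g\|_{\ell^1}\lesssim\|g\|_{H^2}$, $H^1\subset L^4$ and $|k|\le|j|+|l|$.

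**Lemma 7.1.** *$U$ solves (7.2) with an additional right side $\partial_t\mathcal H+\mathcal G$, where*
$$\|\mathcal H\|_{E^0}+\|\mathcal G\|_{L^2H^{-1}}\le C\varepsilon^{3/4}.$$

*Proof.* For $\omega\ne0$,
$$
A(t)e^{i\omega t/\varepsilon}=\partial_t\Big(\frac{\varepsilon A}{i\omega}e^{i\omega t/\varepsilon}\Big)-\frac{\varepsilon A'}{i\omega}e^{i\omega t/\varepsilon}.\tag{7.5}
$$
Apply this first to the terms $\mathcal L'$ and $\Sigma$. Division by $\omega$ leaves a multiplier of order one acting on $U^*$, and a multiplier of order zero acting on the nonzero modes of $\overline{u\otimes u}$. By (7.3) and the bound on $\|u\|_{E^2}$, their contributions to $\mathcal H$ and $\mathcal G$ are $O(\varepsilon)$.

*Truncation.* Consider the terms of $\mathcal M$ and $\mathcal Q$ with $\omega\ne0$. Since $\|U-U^\flat\|_{H^1}\lesssim\varepsilon\|U\|_{H^2}$, replacing $U$ by $U^\flat$ in them costs $O(\varepsilon)$ in $L^2L^2$. Put $n=\varepsilon^{-1/4}$. By (7.3) and the $H^2$ bound in (7.4), the output frequencies $|j|>n$ then contribute $O(n^{-3})$ in $L^2H^{-1}$. We put these errors in $\mathcal G$.

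To the terms with $|j|\le n$ we apply (7.5). Let $\mathcal B_1$ be one of the resulting bilinear operators, with symbol divided by $\omega$. We claim that
$$
\begin{aligned}
\|\mathcal B_1(f,g)\|_{H^{-1}}&\lesssim n\min\big(\|f\|_{H^2}\|g\|_{H^1},\|f\|_{H^1}\|g\|_{H^2}\big),\\
\|\mathcal B_1(f,g)\|_{H^r}&\lesssim n\big(\|f\|_{H^{2+r}}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{H^{2+r}}\big),\qquad r=0,1.
\end{aligned}\tag{7.6}
$$
We prove the first line with all symbols and Fourier coefficients replaced by their moduli. The second line then follows from $|j|^{1+r}\lesssim|k|^{1+r}+|l|^{1+r}$.

*Divisors of $\mathcal M$.* Since $|k|^2-|j|^2\in4\pi^2\mathbb Z$, a nonzero $\omega$ satisfies $|\omega|^{-1}\lesssim|k|+|l|$. The symbol of $\Lambda^{-1}\mathcal B_1$ is therefore
$$\lesssim(|k|+|l|)^2/|j|\lesssim|j|+|k||l|/|j|.$$
The first term contributes at most $Cn\|f\|_{H^1}\|g\|_{H^1}$. By Cauchy–Schwarz, the second contributes at most $(\sum_{|j|\le n}|j|^{-2})^{1/2}\|f\|_{H^1}\|g\|_{H^1}$. This proves (7.6) for $\mathcal M$.

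*Divisors of $\mathcal Q$.* Suppose $k\times l\ne0$. Let $s_1\le s_2\le s_3$ be the numbers $|j|,|k|,|l|$ in increasing order. Heron's formula reads
$$
(s_1+s_2-s_3)(s_1-s_2+s_3)(-s_1+s_2+s_3)(s_1+s_2+s_3)=4(k\times l)^2.
$$
The number $|\omega|$ is one of these four factors. The first factor is the smallest, and the others are at most $2s_1$, $2s_2$ and $3s_3$. Hence
$$
|\omega|\ge\frac{(k\times l)^2}{3|j||k||l|}.\tag{7.7}
$$
If $k\times l=0$, then $j,k,l$ are integer multiples of one lattice vector, so $\omega\ne0$ implies $|\omega|\ge2\pi$. In both cases the symbol of $\Lambda^{-1}\mathcal B_1$ is
$$\lesssim n\,|k||l|\,(1+|k\times l|)^{-2}.$$

Now $k\times l=k\times j$, and
$$
\sup_{j\ne0}\ \sum_{k\ne0}|k|^{-2}(1+|k\times j|)^{-4}<\infty .
$$
Indeed, $k\times j\in4\pi^2\mathbb Z$, each level set of $k\times j$ lies on a line, and the sum of $|k|^{-2}$ over the nonzero lattice points of any line is uniformly bounded. Cauchy–Schwarz in $k$ now gives
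$$
\|\mathcal B_1(f,g)\|_{H^{-1}}^2\lesssim n^2\sum_j\sum_{k+l=j}|k|^4|\hat f_k|^2|l|^2|\hat g_l|^2 .
$$
The same holds with $k$ and $l$ exchanged. This proves (7.6).

By (7.3) and (7.6), the terms with $|j|\le n$ contribute $O(\varepsilon n)$ to $\|\mathcal H\|_{E^0}+\|\mathcal G\|_{L^2H^{-1}}$. The total is $O(\varepsilon n+n^{-3})=O(\varepsilon^{3/4})$. ∎

*Proof of (d).* Fix the data, and let $U_1,U_2$ correspond to Mach numbers $\varepsilon_1,\varepsilon_2\le\varepsilon_0$. Put $\mathcal H=\mathcal H_1-\mathcal H_2$, $\mathcal G=\mathcal G_1-\mathcal G_2$ and $f=U_1-U_2-\mathcal H$. Then $f(0)=-\mathcal H(0)$ and
$$f_t=\mathcal L(f+\mathcal H)+\mathcal M_0(f+\mathcal H,u')+\mathcal Q_0(f+\mathcal H,U_1+U_2)+\mathcal G.$$
We have $\operatorname{Re}\langle\mathcal Lf,f\rangle=-\frac\nu2\|\nabla f\|^2$. The $H^{-1}$ bounds in (7.4) therefore give
$$
\frac d{dt}\|f\|^2+c\|\nabla f\|^2\lesssim g^2(\|f\|^2+\|\mathcal H\|^2)+\|\nabla\mathcal H\|^2+\|\mathcal G\|_{H^{-1}}^2,
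$$
where $g=\|u'\|_{H^3}+\|U_1\|_{H^2}+\|U_2\|_{H^2}$ is bounded in $L^2(0,T)$. By Gronwall's inequality,
$$\|U_1-U_2\|_{E^0}\le C(\varepsilon_1^{3/4}+\varepsilon_2^{3/4}).$$

Thus $U$ converges in $E^0$, at rate $\varepsilon^{3/4}$, to a limit $V$. By (7.3), $\|V\|_{E^2}\le C$. By Lemma 7.1 and (7.4), $V$ solves (7.2). The same energy estimate with $\mathcal H=\mathcal G=0$ gives uniqueness. This completes the proofs of Theorems 1 and 2. ∎

## 8. Optimality: proof of Theorem 3

In each example $Pv_0$ is independent of $z$. Then $u$ is the global solution of the two-dimensional Navier–Stokes equations. Proposition 3.2 with $S=0$ shows that Theorem 2 applies with $T=\infty$.

### The rate $\varepsilon$ on $\mathbb T^2$

Take $a_0=\cos2\pi x_1$ and $v_0=a_0e_1$, so that $u=0$. Conservation of $\int\rho v$ gives
$$\int Pv=\int v=\frac\varepsilon2e_1-\varepsilon\int av.$$
By (a) and Poincaré's inequality, $\|a\|\in L^2(0,\infty)$. So $\int av\to0$ along a sequence of times, and $\sup_t\|Pv-u\|\ge\varepsilon/2$.

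### The rate $\varepsilon^{1/4}$

Take $v_0=0$ and $0\ne a_0\in C_c^\infty(\mathbb R^2)$. Since $\|a_t\|\le C/\varepsilon$, we have $\langle a,a_0\rangle\ge\frac12\|a_0\|^2$ for $t\le c\varepsilon$. So $\|a\|_{L^\infty}\ge c$ on this interval, and $\|a\|_{L^4L^\infty}\ge c\varepsilon^{1/4}$.

### The rate $\varepsilon\sqrt{\log(1/\varepsilon)}$ on $\mathbb R^2$

Fix a nonzero divergence-free field $v_0\in C_c^\infty(\mathbb R^2)$, and set
$$\hat a_0(\xi)=i\ell^{-1}\xi_1|\xi|^{-2}\mathbf 1_{\{\sqrt\varepsilon\le|\xi|\le1\}}.$$
Then $a_0$ is real and bounded in $H^2$, uniformly in $\varepsilon$.

Use the decomposition (6.3), now with $\Pi=\sum_{2^j\le\varepsilon}\Delta_j$. The bounds $\|\nabla\eta\|_{L^\infty}\le C$ and $\|\Gamma(r,p)\|\le C\varepsilon Y$ hold with the same proofs. By (5.1),
$$\|\eta\|_{L^4L^\infty}\le C\sum_{2^j>\varepsilon}\varepsilon^{1/4}2^{-j/4}\le C.$$

At time zero, $\hat\eta=-\ell^{-1}\xi\xi_1|\xi|^{-4}\mathbf 1_{\{\sqrt\varepsilon\le|\xi|\le1\}}$. Integrating in $\xi$ and using the gradient bound gives
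$$\eta(0,x)=-c_0\ell e_1+O(1)\quad\text{on the support of }v_0,$$
with an absolute constant $c_0>0$.

Test (6.1) on $[0,1]$ with $\phi=(1-t)\partial_1v_0$. Here $B(e,u)=e\cdot\nabla u$. After integration by parts, the left side is therefore $O(\|e\|_{L^\infty L^2})$. The right side equals
$$
-\varepsilon\int_0^1\langle\Gamma(\eta_t,p),\phi\rangle+O(\varepsilon)=\varepsilon\langle\Gamma(\eta(0),v_0),\partial_1v_0\rangle+O(\varepsilon)=-c_0\varepsilon\ell\|\partial_1v_0\|^2+O(\varepsilon).
$$
In the first equality we integrated by parts in time, using the bounds on $\eta$ in $L^4(0,1;W^{1,\infty})$ and on $p_t$ in $L^2H^1$. Hence $\|e\|_{L^\infty L^2}\ge c\varepsilon\ell$ for small $\varepsilon$.

### The rate $\varepsilon^{3/4}$

Let $n=\lceil\varepsilon^{-1/4}\rceil$, $k=2\pi(1,0)$, $l=2\pi(n,1)$ and $j=k+l$. Choose data with $m=0$, $Pv_0=0$ and
$$\zeta(0)=e^{ik\cdot x}+n^{-2}e^{il\cdot x}.$$
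These data are bounded in $H^2$, and $u=0$.

By translation invariance and uniqueness, the solutions of (7.2) starting from the two summands have frequencies in $\mathbb Zk$ and $\mathbb Zl$ respectively. By (7.7), only parallel frequencies resonate. Hence $V$ is the sum of these two solutions. In particular $\hat V_{\pm j}=0$, and $k+l$ is the only way to write $j$ as a sum of two elements of $\mathbb Zk\cup\mathbb Zl$.

Equation (7.2) gives $\|V(t)-V(0)\|\le Ct$. For $t\le\theta n^{-2}$ with $\theta\le1$, it follows that
$$\hat V_k^+,\ n^2\hat V_l^+=1+O(\theta),\qquad\hat V_k^-,\ n^2\hat V_l^-=O(\theta).$$
The phase $\omega=|k|+|l|-|j|$ is $O(n^{-2})$, so $\omega t/\varepsilon=O(\theta)$ on this interval. From the formula for $\mathcal Q$, the total coefficient of $\hat U^+_k\hat U_l^+$ is
$$
\frac i4\Big[j\cdot\Big(\frac k{|k|}+\frac l{|l|}\Big)+|j|\Big(\frac{k\cdot l}{|k||l|}+\kappa\Big)\Big]=\frac i4(\gamma+1)|j|\,(1+o(1)).
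$$

Let $\delta=\|U-V\|_{L^\infty L^2}$. In the equation for $\hat U_j$ derived from (7.1), the linear terms are $O(n^2\delta)$, because $\hat V_{\pm j}=0$. Replacing $U$ by $V$ in $\mathcal Q$ costs $O(n\delta)$, by Cauchy–Schwarz. Hence, for $t\le\theta n^{-2}$,
$$
\partial_t\hat U_j=\frac i4(\gamma+1)|j|n^{-2}\big(1+O(\theta)+o(1)\big)+O(n^2\delta)+O_{L^2_t}(\varepsilon).
$$
Fix $\theta$ small and integrate from $\hat U_j(0)=0$. We obtain
$$\delta\ge|\hat U_j(\theta n^{-2})|\ge cn^{-3}-C\delta-C\varepsilon.$$
Thus $\delta\ge c\varepsilon^{3/4}$ for small $\varepsilon$. ∎

## References

1. X. Liu, E. S. Titi, Zero Mach number limit of the compressible primitive equations: ill-prepared initial data, *J. Differential Equations* 356 (2023); arXiv:2208.02329.
2. X. Liu, E. S. Titi, Zero Mach number limit of the compressible primitive equations: well-prepared initial data, *Arch. Ration. Mech. Anal.* 238 (2020); arXiv:1905.09367.
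3. P. Mu, Low Mach number limit of strong solutions to the compressible primitive equations with gravity, arXiv:2310.00628.
4. M. Hieber, Y. Iida, A. Roy, T. Zöchling, The Lagrangian approach to the compressible primitive equations, arXiv:2502.03630.
5. *Global strong well-posedness for large data of the 2D compressible primitive equations*, arXiv:2612.08433.
6. M. Hieber, P. B. Mucha, Existence of weak solutions to the three dimensional compressible primitive equations, arXiv:2612.10598.
7. C. Cao, E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, *Ann. of Math.* 166 (2007).
8. R. Danchin, Zero Mach number limit in critical spaces for compressible Navier–Stokes equations, *Ann. Sci. École Norm. Sup.* 35 (2002); Zero Mach number limit for compressible flows with periodic boundary conditions, *Amer. J. Math.* 124 (2002).
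9. A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, *J. Math. Kyoto Univ.* 20 (1980).
10. A. Cialdea, V. Maz'ya, Criteria for the $L^p$-dissipativity of systems of second order differential equations, *Ric. Mat.* 55 (2006); arXiv:math/0602382.
11. B. Desjardins, E. Grenier, Low Mach number limit of viscous compressible flows in the whole space, *Proc. R. Soc. Lond. A* 455 (1999).
12. B. Cheng, Low-Mach-number Euler equations with solid-wall boundary condition and general initial data, arXiv:1006.1148.
13. S. Schochet, Fast singular limits of hyperbolic PDEs, *J. Differential Equations* 114 (1994).
14. M. Keel, T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998).
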